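# Expectation propagation with log-concave factors: uniqueness, global convergence for probit regression, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Gaussian expectation propagation (EP) with log-concave factors has at most one fixed point with proper cavities. This settles a conjecture of Dehaene and Barthelmé, in every dimension and for factors of any rank. For probit regression, we adapt the misclassification argument of Chak, Rico and Zanella to prove that damped EP converges globally at a dimension-free linear rate. This holds even with a flat prior and with dimension a small multiple of the sample size. Finally, we disprove Csató's conjecture that log-concavity alone guarantees convergence of the standard sequential algorithm.

## 1. Introduction

### 1.1 The algorithm

Consider a target on $\mathbb R^d$ of the form
$$\pi(\theta)\propto e^{r\cdot\theta-\frac12\theta^\top Q\theta}\prod_{i=1}^n t_i(A_i\theta).$$
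Here $Q\succeq0$ and each $A_i:\mathbb R^d\to\mathbb R^{k_i}$ is surjective. Each $t_i\ge0$ is log-concave, and $\Omega_i=\operatorname{int}\{t_i>0\}$ is nonempty. No smoothness is assumed.

EP [17] replaces $t_i(x)$ by a *site* $\exp(\nu_i\cdot x-\frac12x^\top T_ix)$. A state $\lambda=(\nu_i,T_i)_{i\le n}$ gives a Gaussian approximation $N(\mu,\Sigma)$. Put
$$m_i=A_i\mu,\qquad S_i=A_i\Sigma A_i^\top,\qquad g_i=\nu_i-T_im_i,\qquad B_i=S_i^{-1}-T_i .$$
Then
$$P:=\Sigma^{-1}=Q+\sum_iA_i^\top T_iA_i,\qquad Q\mu-r=\sum_iA_i^\top g_i. \tag{1}$$

The $i$th *cavity* is $N(m_i,S_i)$ divided by site $i$, and has precision $B_i$. The state is *admissible* if $P\succ0$ and all $B_i\succ0$. The *tilted law* is the cavity times the true factor:
$$\rho_i(x)\propto t_i(x)\exp\!\big(-g_i\cdot(x-m_i)-\tfrac12(x-m_i)^\top B_i(x-m_i)\big).$$

The updated site $\hat\lambda_i$ is the one whose product with the cavity has the mean and covariance of $\rho_i$. The Brascamp–Lieb inequality [1] gives $\operatorname{Cov}\rho_i\preceq B_i^{-1}$, so $\hat T_i\succeq0$.

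A *fixed point* is an admissible state in which every $\rho_i$ has mean $m_i$ and covariance $S_i$. *Sequential EP* replaces $\lambda_i$ by $\hat\lambda_i$ for $i=1,\dots,n$ in turn, and repeats. *Damped parallel EP* is the iteration $\lambda^+=(1-\varepsilon)\lambda+\varepsilon\hat\lambda$. For scalar factors we write $A_i=a_i^\top$, $T_i=\tau_i$ and $S_i=v_i$.

### 1.2 Previous work

Two conjectures concern this setting.

* **Uniqueness.** Dehaene and Barthelmé [4, §1.4] conjectured that the fixed point is unique when all factors are log-concave. They left this open even for $d=1$.
* **Convergence.** Rasmussen and Williams [19, §3.6] record Csató's conjecture that EP is guaranteed to converge for log-concave likelihoods.

Minka [17] obtained fixed points as stationary points of an energy. Double-loop algorithms [11, 18, 21] converge to a stationary point, with no guarantee that it is unique. Fletcher et al. [8] analyse convergence for a MAP variant.

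For EP itself, the strongest results I know are those of Dehaene and Barthelmé [5]. For fixed $d$ and $n\to\infty$, they show that EP behaves like Newton's method and is asymptotically exact, including for probit regression. They also show that, like Newton's method, it can diverge from a poor initialization.

### 1.3 Results

**Theorem 1 (uniqueness).** *EP has at most one fixed point. It has exactly one if $Q\succ0$ and $\prod_it_i(A_i\theta)$ is not almost everywhere zero. The EP free energy $\mathcal F(\mu,\Sigma)$, defined in (5), is convex along every curve*
$$s\mapsto\big(\mu+s\alpha,\ \Sigma^{1/2}e^{sH}\Sigma^{1/2}\big),\qquad H=H^\top, \tag{2}$$
*and a fixed point gives its unique global minimizer.*

We call the curves (2) *geodesics*.

Next consider probit regression: $t_i=\Phi$, $a_i=y_ix_i\neq0$ and $r=0$. The flat prior $Q=0$ is allowed. Assume $Q+\sum_ia_ia_i^\top\succ0$, and choose coordinates in which this matrix is $I$. Define
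$$\gamma=\inf_{\theta}\lambda_{\min}\Big(Q+\sum_{i:\,a_i\cdot\theta\le0}a_ia_i^\top\Big),\qquad \eta=\max_i|a_i|^2,\qquad p(\tau)=\min_i\lambda_{\min}(P-\tau_ia_ia_i^\top).$$
Thus $\gamma$ measures how well the misclassified points span, and $\eta$ is the largest leverage. A state with $\tau\ge0$ is admissible exactly when $p(\tau)>0$.

**Theorem 2 (global convergence).** *There are absolute constants $c_0,C>0$ with the following property. Suppose $\eta\le c_0\gamma^6$ and $0<\varepsilon\le\gamma/2$. Then a fixed point $\lambda^*$ exists. Run damped parallel EP from any admissible state with $\nu\ge0$ and $\tau\in[0,1]^n$. In Euclidean norms, let*
$$\mathrm{err}_j=|\mu^{(j)}-\mu^*|+|g^{(j)}-g^*|+|\tau^{(j)}-\tau^*|.$$
*With $j_0=\lceil10\varepsilon^{-1}\log_+\frac{\gamma}{2p(\tau^{(0)})}\rceil$, we have*
$$\mathrm{err}_j\le C\gamma^{-5/2}(1-\varepsilon\gamma/8)^{j-j_0}\,\mathrm{err}_{j_0}\qquad(j\ge j_0).$$
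*For the start $\nu_i=0$, $\tau_i=1$, we have $j_0=0$ and $\mathrm{err}_0\le C\sqrt n/\gamma$.*

When $Q\succ0$, this includes the usual start $\lambda=0$. For Gaussian designs with $d/n$ below a constant, $O(\log(n/\xi))$ sweeps give accuracy $\xi$ (Corollary 7).

**Theorem 3 (sequential EP can fail).**

*(a) There is a model with $d=2$, $Q\succ0$ and probit factors $t_i(x)=\Phi(o_i+\sigma_ix)$ whose fixed point is linearly unstable for sequential EP. The site parameters fail to converge from Lebesgue-almost every initial state with $\tau\ge0$.*

*(b) There is a model with $d=2$, $Q\succ0$ and smooth, strongly log-concave scalar factors for which sequential EP does not converge from $\lambda=0$.*

*(c) For any scalar log-concave factors and $Q\succ0$, the fixed point is locally attracting for damped parallel EP with sufficiently small $\varepsilon$.*

### 1.4 Methods and scope

Chak, Rico and Zanella [2] observed that a misclassified point contributes curvature at least $2/\pi$ to the probit loss. If every parameter misclassifies a well-spanning set, the loss is therefore globally strongly convex without a prior.

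Theorem 2 carries this idea to EP. A point misclassified by the current mean is also misclassified by its cavity mean, so its updated site has substantial precision. This controls the conditioning along the whole trajectory.

Theorem 1 needs a different source of curvature, a variance inequality of the type behind the (B)-theorem [3]. Theorem 3 uses a product of slowly rotating projections.

I do not prove global convergence of damped EP for arbitrary log-concave factors, and I have not optimized the exponents in Theorem 2.

## 2. A variance inequality

For matrices, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ is the operator norm.

**Lemma 4.** *Let $\rho\propto e^{-|x|^2/2-V(x)}$ be a centered probability density, with $V$ convex and possibly infinite. Let $\Gamma\preceq I$ be its covariance. For every vector $\alpha$ and every square matrix $J$,*
$$\Delta:=|\alpha|^2+2\,\mathbb E|Jx|^2-\operatorname{Var}\big(x\cdot(\alpha+Jx)\big)\ge0 .$$
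*If $J\Gamma$ is symmetric and $\Delta=0$, then $\Gamma\alpha=\alpha$ and $\Gamma J=J$.*

For $\alpha=0$ and symmetric $J$, the inequality is due to Cordero-Erausquin, Fradelizi and Maurey [3]. We need nonsymmetric $J$ and the equality case. A related noncommuting (B)-theorem appears in [16]. Letwin [15] also combines a moment-map Stein kernel with a change of metric.

We use a result of Fathi [7, Theorem 2.3 and Corollary 2.4], which rests on work of Klartag [12]. Call $\rho$ *regular* if it is centered and equals $e^{-W}$ on a ball and zero outside, with $W$ smooth on the closed ball and $\nabla^2W\succeq I$. For regular $\rho$ there is a symmetric matrix field $0\preceq\mathcal T\preceq I$ such that
$$\mathbb E[x\cdot h]=\mathbb E\operatorname{tr}(\mathcal T\nabla h) \tag{3}$$
for smooth vector fields $h$. In particular, $\mathbb E\mathcal T=\Gamma$.

**Proof.** *Step 1: $\rho$ regular and $J$ invertible.* Put $f=x\cdot(\alpha+Jx)$. Solving a Neumann problem gives a smooth $u$ such that $w=(J^\top J)^{-1}\nabla u$ is tangent to the boundary and
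$$-\operatorname{div}(\rho w)=(f-\mathbb Ef)\rho.$$
Thus $\operatorname{Cov}(f,h)=\mathbb E[w\cdot\nabla h]$ for smooth $h$.

Integrating by parts gives the Bochner–Reilly inequality
$$\operatorname{Var}f=\mathbb E(\operatorname{div}w-w\cdot\nabla W)^2\ge\mathbb E\big[\operatorname{tr}((\nabla w)^2)+w^\top\nabla^2W\,w\big].$$
The omitted boundary term is the integral of the second fundamental form of the ball evaluated at $w$, so it is nonnegative.

The matrix $N=J^{-\top}\nabla^2u\,J^{-1}$ is symmetric and satisfies $J\nabla w=NJ$. Hence
$$\operatorname{Var}f\ge\mathbb E|N|^2+\mathbb E|w|^2.$$
On the other hand, (3) with $h=Jw$ gives
$$\operatorname{Var}f=\mathbb E[w\cdot(\alpha+Jx+J^\top x)]=\mathbb E[w\cdot(\alpha+Jx)]+\mathbb E\langle N,J\mathcal T\rangle .$$
Subtract the inequality from twice this identity and complete the squares. Since $\mathcal T^2\preceq\mathcal T$, we have $\mathbb E|J\mathcal T|^2\le\mathbb E|Jx|^2$. Therefore
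$$\Delta\ge\mathbb E|w-\alpha-Jx|^2+\mathbb E|N-J\mathcal T|^2. \tag{4}$$

*Step 2: approximation.* Replace $V$ by mollified Moreau envelopes, restrict to growing balls, normalize and recenter. This gives regular $\rho_j\to\rho$ in $L^1$, with convergence of all moments, and locally uniformly on $\Omega=\operatorname{int}\{\rho>0\}$. Take invertible $J_j\to J$. Then $\Delta=\lim\Delta_j\ge0$.

*Step 3: equality.* Suppose $\Delta=0$. Let $\zeta\in C_c^\infty(\Omega)$ have integral one. By (4),
$$w_j\to\alpha+Jx,\qquad N_j-J_j\mathcal T_j\to0\qquad\text{in }L^2(\operatorname{supp}\zeta).$$
Integrate $J_j\nabla w_j=N_jJ_j$ against $\zeta$, integrating by parts on the left. This gives $J^2=\lim_jJ(\int\zeta\mathcal T_j)J$. Also
$$\Big\|\int\zeta\mathcal T_j-\Gamma_j\Big\|\le\|\zeta-\rho_j\|_{L^1}.$$
Letting $\zeta\to\rho$ in $L^1$ yields $J(I-\Gamma)J=0$.

For the symmetric matrix $Z=J\Gamma$, this says $Z(\Gamma^{-1}-I)Z=0$. Since $\Gamma^{-1}\succeq I$, we get $\Gamma Z=Z=Z\Gamma$. Hence $J=Z$ is symmetric and $\Gamma J=J$.

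If $\Gamma e=e$, then $\mathbb E_j|\mathcal T_je-e|^2\le e^\top(I-\Gamma_j)e\to0$. Passing to the limit in (3) gives
$$\mathbb E[(e\cdot x)^2x_l]=\mathbb E\,\partial_e\big((e\cdot x)x_l\big)=0.$$
The form $x\cdot Jx$ is a linear combination of such squares $(e\cdot x)^2$, so $\operatorname{Cov}(f,x)=\Gamma\alpha$. But (4) also gives $\operatorname{Cov}(f,x)=\lim\mathbb E_jw_j=\alpha$. ∎

## 3. Proof of Theorem 1

For a factor $t$ with $\Omega=\operatorname{int}\{t>0\}$, define
$$\Psi(m,S;g,B)=-\log\!\int t(x)e^{-g\cdot(x-m)-\frac12(x-m)^\top B(x-m)}dx-\tfrac12\operatorname{tr}(BS)+\tfrac12\log\det(2\pi eS),$$
and let $F(m,S)=\sup_{g,\,B\succ0}\Psi(m,S;g,B)$. The free energy is
$$\mathcal F(\mu,\Sigma)=\tfrac12\mu^\top Q\mu-r\cdot\mu+\tfrac12\operatorname{tr}(Q\Sigma)-\tfrac12\log\det\Sigma+\sum_iF_i(A_i\mu,A_i\Sigma A_i^\top). \tag{5}$$
This is a form of the expectation-consistent free energy [18], restricted to proper cavities.

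The Hessian of $\Psi$ in $(g,B)$ is negative definite, because it is minus a covariance matrix of linearly independent nonconstant monomials. A pair $(g,B)$ is the maximizer exactly when its tilted law has mean $m$ and covariance $S$.

If $m\notin\Omega$, then $F=\infty$: send $g$ to infinity along the normal to a separating hyperplane. For $(m,S)$ in a compact subset of $\Omega\times\{S\succ0\}$, there are $c,C>0$ with
$$\Psi\le C-c(|g|+\operatorname{tr}B). \tag{6}$$
To see this, restrict the integral to a ball of small radius $\delta$ centered at $m-\delta g/|g|$ (at $m$ if $g=0$). Jensen's inequality bounds the first term of $\Psi$ by $C-\delta|g|+2\delta^2\operatorname{tr}B$.

Write $\operatorname{Log}_SS'=S^{1/2}\log(S^{-1/2}S'S^{-1/2})S^{1/2}$.

**Lemma 5.** *$F$ is nondecreasing in $S$ and convex along geodesics. Suppose the supremum at $(m,S)$ is attained at $(g,B)$, and put $T=S^{-1}-B$. Then*
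$$F(m',S')\ge F(m,S)-g\cdot(m'-m)+\tfrac12\operatorname{tr}(T\operatorname{Log}_SS'). \tag{7}$$
*Equality forces $T(m'-m)=0$ and $T\operatorname{Log}_SS'=T(S'-S)=0$.*

**Proof.** *A barrier.* For $0<\beta\le1$, put $\Psi_\beta=\Psi+\frac\beta2\log\det(BS)$ and $F_\beta=\sup\Psi_\beta$. Let $m\in\Omega$. By (6), there is a unique maximizer $(g,B)$, bounded uniformly in $\beta$. Hence $F_\beta\to F$ pointwise. By the implicit function theorem, $F_\beta$ is smooth.

At the maximizer, the tilted law has mean $m$ and covariance $\Gamma=S-\beta B^{-1}$. Since $\Gamma\preceq B^{-1}$,
$$\nabla_mF_\beta=-g,\qquad 2\nabla_SF_\beta=(1+\beta)S^{-1}-B\succeq0. \tag{8}$$
This proves monotonicity.

*Convexity.* An affine change of variables preserves geodesics, so take $m=0$ and $S=I$. Put
$$B_s=e^{-sH/2}Be^{-sH/2},\qquad \varphi(s)=\Psi_\beta(s\alpha,e^{sH};g,B_s).$$
Then $F_\beta(s\alpha,e^{sH})\ge\varphi(s)$, with equality at $s=0$.

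All terms of $\varphi$ outside the integral are affine in $s$. Let $E_s(x)$ be the exponent inside the integral. At $s=0$,
$$\dot E=g\cdot\alpha+x^\top B(\alpha+\tfrac12Hx),$$
$$-\mathbb E\ddot E=\alpha^\top B\alpha+\tfrac14\operatorname{tr}(HBH\Gamma)+\tfrac14\operatorname{tr}(H^2B\Gamma).$$
Let $\Delta$ be the quantity in Lemma 4 for the law of $B^{1/2}x$, the vector $B^{1/2}\alpha$ and the matrix $J=\frac12B^{1/2}HB^{-1/2}$. Explicitly,
$$\Delta=\alpha^\top B\alpha+\tfrac12\operatorname{tr}(HBH\Gamma)-\operatorname{Var}\dot E.$$
Using $\Gamma=I-\beta B^{-1}$, we obtain
$$\varphi''(0)=-\mathbb E\ddot E-\operatorname{Var}\dot E=\Delta+\tfrac\beta4\big[\operatorname{tr}(HBHB^{-1})-\operatorname{tr}H^2\big]\ge0 .$$
The bracket is nonnegative because $b/b'+b'/b\ge2$ for eigenvalues $b,b'$ of $B$. Thus $F_\beta$ is convex along geodesics, and so is $F$.

*The tangent inequality.* Repeat the calculation with $\beta=0$ and $\Gamma=I$. It gives
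$$\varphi'(0)=-g\cdot\alpha+\tfrac12\operatorname{tr}(TH),\qquad\varphi''(0)=\Delta.$$
Since $\varphi$ touches the convex function $s\mapsto F(s\alpha,e^{sH})$ from below at $0$, the number $\varphi'(0)$ is a subgradient there. This is (7).

Equality makes that convex function affine on $[0,1]$ with slope $\varphi'(0)$, which forces $\Delta=0$. The covariance of $B^{1/2}x$ is now $B$, and $JB$ is symmetric. Lemma 4 gives $T\alpha=0$ and $TH=0$, hence also $T(e^H-I)=0$. ∎

**Convexity of $\mathcal F$.** We use Jensen's operator inequality [10]: if $UU^\top=I$ and $h$ is operator concave, then $Uh(X)U^\top\preceq h(UXU^\top)$.

Choose coordinates with $\Sigma=I$. Take $U=S_i^{-1/2}A_i$, $X=e^H$ and $S_i'=A_ie^HA_i^\top$. The choice $h(x)=x^s$, for $0\le s\le1$, shows that $A_ie^{sH}A_i^\top$ lies below the geodesic from $S_i$ to $S_i'$. Lemma 5 then gives convexity of each $F_i$ term in (5). The remaining terms are convex or affine along (2).

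The choice $h=\log$ gives
$$L_i:=\operatorname{Log}_{S_i}S_i'\succeq A_iHA_i^\top .$$

**Uniqueness.** Take a fixed point, in coordinates with $\Sigma=P=I$. Sum (7) over the factors and use (1):
$$\mathcal F(\mu+\alpha,e^H)-\mathcal F(\mu,I)\ge\tfrac12\alpha^\top Q\alpha+\tfrac12\operatorname{tr}Q(e^H-I-H)+\tfrac12\sum_i\operatorname{tr}T_i(L_i-A_iHA_i^\top).$$
Every term on the right is nonnegative. If the left side vanishes, all these terms vanish and each instance of (7) is an equality.

In that case $Q\alpha=0$ and $T_iA_i\alpha=0$, so $\alpha=P\alpha=0$. Moreover,
$$\operatorname{tr}(T_iA_iHA_i^\top)=\operatorname{tr}(T_iL_i)=0,\qquad\operatorname{tr}\big(T_iA_i(e^H-I)A_i^\top\big)=0.$$
Hence $\operatorname{tr}P(e^H-I-H)=0$, and so $H=0$.

Thus $(\mu,\Sigma)$ is the unique minimizer of $\mathcal F$. It determines each $(g_i,B_i)$ as the unique maximizer of $\Psi_i$, and therefore determines $\lambda$.

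**Existence.** Let $Q\succ0$, and pick $\theta_0$ with $A_i\theta_0\in\Omega_i$ for all $i$. Define $\mathcal F_\beta$ by using $F_{i,\beta}$ in (5). It is lower semicontinuous.

A log-concave $t$ satisfies $t(x)\le e^{c+g_0\cdot x}$ for some $c,g_0$. Testing $(g,B)=(g_0,S^{-1})$ gives $F_\beta(m,S)\ge-c-g_0\cdot m$. Also, $\mathcal F_\beta(\theta_0,I)$ is bounded above uniformly in $\beta$. So the $\mathcal F_\beta$ have minimizers in a fixed compact subset of $\mathbb R^d\times\{\Sigma\succ0\}$.

By (8), these minimizers satisfy (1) with $T_i=(1+\beta)S_i^{-1}-B_i\succeq0$. The identity $x^\top S_i^{-1}x=\min_{A_i\theta=x}\theta^\top P\theta$ then gives
$$B_i\succeq S_i^{-1}-T_i\succeq(A_iQ^{-1}A_i^\top)^{-1}.$$

Let $\beta\to0$ along a subsequence on which the minimizers converge. Testing with fixed pairs $(g,B)$ shows that $\mathcal F$ is finite at the limit, so the limiting $m_i$ lie in $\Omega_i$. By (6), the pairs $(g_i,B_i)$ stay bounded. Since $\beta B_i^{-1}\to0$, a further subsequential limit is a fixed point. ∎

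## 4. Proof of Theorem 2

In this section $C$ denotes absolute constants, and $A$ is the matrix with rows $a_i^\top$, so $\|A\|\le1$. Products of vectors are taken coordinatewise. We assume $c_0\le1/100$.

### 4.1 The probit update

Let $\ell=\log\Phi$ and $\psi=-\ell''$. We use the standard facts that $0<\psi<1$, $\psi'<0$ and $\psi(0)=2/\pi$ [2, 20]. The Mills ratio expansion shows that $\ell'(z)/(1+|z|)$ and $(1+|z|)\psi'(z)$ are bounded.

For a cavity $N(c,w)$, the tilted law has normalizing constant $\Phi(z)$, where $z=c/\sqrt{1+w}$. Put $G(c,w)=\ell'(z)/\sqrt{1+w}$. Differentiation gives the tilted mean $\hat m$ and the new site:
$$\hat m=c+wG,\qquad\hat\tau=\frac{\psi(z)}{1+w(1-\psi(z))}\in(0,1),\qquad\hat\nu=G+\hat\tau\hat m. \tag{9}$$
Simplifying,
$$\hat\nu=\frac{\sqrt{1+w}\;\ell'(z)\,\big(1+z^2+z\ell'(z)\big)}{1+w(1-\psi(z))}>0.$$
Indeed, $1+z^2+z\ell'(z)$ is the second moment of $N(z,1)$ conditioned to be positive. Hence the conditions $\nu\ge0$ and $\tau\in[0,1]^n$ persist under the iteration.

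For $w\in[0,1]$, the map $c\mapsto\hat m$ has derivative in $[\frac12,1]$. We may therefore write $G=\mathsf g(\hat m,w)$ and $\hat\tau=\mathsf t(\hat m,w)$.

Both $\mathsf g$ and $\mathsf t$ are Lipschitz on $\mathbb R\times[0,1]$. To check this, note that the heat equation gives $G_w=\frac12G_{cc}+GG_c$. Differentiating $\mathsf g=G(m-w\mathsf g,w)$ yields
$$\partial_m\mathsf g=-\mathsf t,\qquad\partial_w\mathsf g=\frac{G_{cc}}{2(1+wG_c)},$$
and both are bounded. In these coordinates $\partial_mz=O(1)$ and $\partial_wz=O(1+|z|)$, so $\mathsf t$ also has bounded derivatives.

### 4.2 Misclassified points supply precision

The cavity parameters of a state satisfy
$$w_i=a_i^\top(P-\tau_ia_ia_i^\top)^{-1}a_i=\frac{v_i}{1-\tau_iv_i}\le\frac{\eta}{p(\tau)},$$
$$c_i=m_i-w_ig_i=w_i\Big(\frac{m_i}{v_i}-\nu_i\Big). \tag{10}$$

**Lemma 6.** *Let $\tau\in[0,1]^n$ have $p=p(\tau)>0$ and cavity variances $w_i$. Let $\theta\in\mathbb R^d$, and let $c_i$ be any numbers with $c_i\le0$ whenever $a_i\cdot\theta\le0$. Compute $\hat\tau_i$ from $(c_i,w_i)$ by (9). Then*
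$$p(\hat\tau)\ge0.63\,\gamma\,\frac p{p+\eta}.$$
*In particular, $p(\hat\tau)\ge\gamma/2$ if $p\ge\gamma/2$, and $p(\hat\tau)\ge1.2\,p$ otherwise.*

**Proof.** If $a_j\cdot\theta\le0$, then $\psi(z_j)\ge2/\pi$, so $\hat\tau_j\ge\frac2\pi\frac p{p+\eta}$. Deleting one term from the matrix defining $\gamma$ lowers its least eigenvalue by at most $\eta$. Thus
$$p(\hat\tau)\ge\frac2\pi(\gamma-\eta)\frac p{p+\eta}.$$
Now use $\eta\le\gamma/100$. ∎

Since $\nu\ge0$, equation (10) shows that $m_i\le0$ implies $c_i\le0$. So Lemma 6 applies at every iteration with $\theta=\mu$.

The function $p$ is concave. It therefore grows by a factor of at least $1+\varepsilon/5$ per step until $\tau$ enters the compact convex set
$$\mathcal K=\{\tau\in[0,1]^n:p(\tau)\ge\gamma/2\}.$$
This takes at most $j_0$ steps, and $\tau$ then stays in $\mathcal K$. Note that $(1,\dots,1)\in\mathcal K$. On $\mathcal K$,
$$I\preceq\Sigma\preceq(2/\gamma)I,\qquad v_i\le w_i\le2\eta/\gamma\le1/50.$$

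### 4.3 The fixed point

For $\tau\in\mathcal K$ with cavity variances $w$, let $U_w$ be a function with gradient $Q\mu-A^\top\mathsf g(A\mu,w)$. Its Hessian is
$$Q+A^\top\operatorname{diag}\big(\mathsf t(A\mu,w)\big)A.$$
Since $\mathsf g>0$, the inequality $m_i\le0$ implies $m_i-w_i\mathsf g(m_i,w_i)\le0$. Lemma 6 therefore gives
$$(\gamma/2)I\preceq\nabla^2U_w\preceq I\quad\text{on all of }\mathbb R^d. \tag{11}$$

Let $\mu(\tau)$ be the minimizer of $U_w$. The map $\tau\mapsto\mathsf t(A\mu(\tau),w)$ is continuous, and sends $\mathcal K$ into itself by Lemma 6. By Brouwer's theorem it has a fixed point $\tau^*$. Set
$$\mu^*=\mu(\tau^*),\qquad m^*=A\mu^*,\qquad g^*=\mathsf g(m^*,w^*),\qquad\nu^*=g^*+\tau^*m^*.$$
Equations (1), (9) and (10) show that this is an EP fixed point.

### 4.4 Contraction

Consider an iterate with $\tau\in\mathcal K$. Put
$$\delta=\eta/\gamma^2\le c_0\gamma^4,\qquad X=|\mu-\mu^*|,\qquad Y=|g-g^*|+|\tau-\tau^*|.$$
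The resolvent identity gives
$$v-v^*=-\big[(A\Sigma A^\top)\circ(A\Sigma^*A^\top)\big](\tau-\tau^*),$$
where $\circ$ is the entrywise product. For positive semidefinite matrices, Schur's inequality says $\|R\circ R'\|\le(\max_iR_{ii})\|R'\|$. So the bracket has norm at most $4\delta$. From $w_i=v_i/(1-\tau_iv_i)$ we get
$$|w-w^*|\le C\delta Y.$$

Let $\hat g=\mathsf g(\hat m,w)$. By (9) and (10), $\hat m-m=w(\hat g-g)$. Hence
$$|\hat m-m|\le2\delta\big(|\hat g-g^*|+Y\big)\le C\delta\big(|\hat m-m|+X+Y\big).$$
For small $c_0$, this gives $|\hat m-m|\le C\delta(X+Y)$.

Define $\tilde g=\hat\nu-\hat\tau m=\hat g+\hat\tau(\hat m-m)$. The Lipschitz bounds give
$$\tilde g=\mathsf g(m,w^*)+e,\qquad|e|\le C\delta(X+Y),\qquad|\tilde g-g^*|+|\hat\tau-\tau^*|\le C(X+\delta Y). \tag{12}$$

Write $U=U_{w^*}$. By (1), the damped update satisfies the exact identities
$$\mu^+=\mu-\varepsilon\Sigma^+\big(\nabla U(\mu)-A^\top e\big),\qquad g^+=(1-\varepsilon)g+\varepsilon\tilde g-\tau^+A(\mu^+-\mu). \tag{13}$$

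Let $\mathcal E(\mu)=\sqrt{U(\mu)-U(\mu^*)}$. By (11), $\mathcal E$ is 1-Lipschitz, $X\le2\gamma^{-1/2}\mathcal E$, and $|\nabla U|^2\ge\gamma\mathcal E^2$. Since $I\preceq\Sigma^+\preceq\varepsilon^{-1}I$,
$$U(\mu-\varepsilon\Sigma^+\nabla U)\le U(\mu)-\tfrac\varepsilon2|\nabla U|^2\le U(\mu)-\tfrac{\varepsilon\gamma}2\mathcal E^2.$$
Combining this with (12) and (13), there is an absolute constant $C_1\ge1$ such that
$$\mathcal E^+\le(1-\varepsilon\gamma/4)\mathcal E+C_1\varepsilon\delta\gamma^{-1}(\gamma^{-1/2}\mathcal E+Y),$$
$$Y^+\le(1-\varepsilon)Y+C_1\varepsilon\gamma^{-1}(\gamma^{-1/2}\mathcal E+\delta Y).$$

Take $\vartheta=\gamma^{5/2}/(16C_1)$. Since $\delta\le c_0\gamma^4$, a sufficiently small $c_0$ gives
$$\mathcal E^++\vartheta Y^+\le(1-\varepsilon\gamma/8)(\mathcal E+\vartheta Y).$$
The stated rate follows from $\mathcal E+\vartheta Y\le X+Y\le C\gamma^{-5/2}(\mathcal E+\vartheta Y)$.

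For the start $\nu=0$, $\tau=1$, we have $\mu=0$ and $g=0$. The bound on $\mathrm{err}_0$ follows from
$$|\mu^*|\le\tfrac2\gamma|\nabla U(0)|\le C\sqrt n/\gamma,\qquad|g^*|\le C\sqrt n+|\mu^*|,\qquad|1-\tau^*|\le\sqrt n.\qquad∎$$

**Corollary 7.** *Suppose the covariates are i.i.d. standard Gaussian with an intercept, and the labels follow a probit model with fixed intercept and signal strength. There are $r_0,\varepsilon,K>0$, depending only on these two parameters, with the following property. If $n,d\to\infty$ and $\lim d/n\le r_0$, then with probability tending to one, for every $Q\succeq0$, damped parallel EP started at $\nu=0$, $\tau=1$ satisfies*
$$\mathrm{err}_j\le K\sqrt n\,e^{-j/K}\quad\text{for all }j.$$

**Proof.** Work in the original coordinates, and let $\mathcal H(\theta)=\sum_i\psi(a_i\cdot\theta)a_ia_i^\top$. Proposition 2 of [2] gives a constant $\kappa^*$ such that, if $\lim d/n$ is small enough, then with probability tending to one
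$$L_-I\preceq\mathcal H(\theta)\preceq L_+I\quad\text{for all }\theta,\qquad\text{with }L_+/L_-\le\kappa^*.$$
Letting $s\to\infty$ in $\mathcal H(s\theta)$ gives $\sum_{a_i\cdot\theta\le0}a_ia_i^\top\succeq L_-I$. Also $\frac2\pi A^\top A=\mathcal H(0)\preceq L_+I$. Hence $\gamma\ge2/(\pi\kappa^*)$ for every $Q\succeq0$.

Standard Gaussian norm and singular value bounds [6] give
$$\eta\le\frac{\max_i|a_i|^2}{\lambda_{\min}(A^\top A)}\le\frac{C(d+\log n)}n$$
with probability tending to one. Take $r_0$ small and apply Theorem 2 with $\varepsilon=1/(\pi\kappa^*)$. ∎

## 5. Proof of Theorem 3

### 5.1 Linearization

Normalize a fixed point with scalar factors so that $\mu=0$, $\Sigma=I$ and $|a_i|=1$. Let $\mathcal V\subset L^2(N(0,I))$ be the space of centered polynomials of degree at most two. Put $\mathbf e(x)=(x,(x^2-1)/\sqrt2)$, and define isometries
$$E_i:\mathbb R^2\to\mathcal V,\qquad E_i\xi=\xi\cdot\mathbf e(a_i\cdot\theta).$$
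They satisfy $E_i^*E_j=\operatorname{diag}\big(a_i\cdot a_j,(a_i\cdot a_j)^2\big)$.

Perturb the logarithm of site $j$ by $\xi_j\cdot\mathbf e$. To first order, the natural parameter of cavity $i$ changes by $\sum_{j\ne i}E_i^*E_j\xi_j$. The tilted moments change by $C_i=\operatorname{Cov}_{\rho_i}(\mathbf e)$ times this vector. Since $\mathbf e$ is orthonormal under $N(0,1)$, the linearized site update is
$$\xi_i\leftarrow D_i\sum_{j\ne i}E_i^*E_j\xi_j,\qquad D_i=C_i-I=\begin{pmatrix}0&s_i\\s_i&k_i\end{pmatrix}. \tag{14}$$
Here $\sqrt2s_i$ and $2k_i$ are the third and fourth cumulants of $\rho_i$.

Suppose all $\|D_i\|<1$. For $\omega\in[-1,0]$, define
$$G_i(\omega)=I+(1-\omega)E_i(I+\omega D_i)^{-1}D_iE_i^*,\qquad\chi(\omega)=\det(I-\omega G_n\cdots G_1).$$

**Claim.** *If $\chi(-1)<0$, the linearized sequential sweep has an eigenvalue below $-1$.*

Since $\chi(0)=1$, there are $\omega\in(-1,0)$ and $u_0\neq0$ with $\omega G_n\cdots G_1u_0=u_0$. Put
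$$u_i=G_iu_{i-1},\qquad\xi_i=(I+\omega D_i)^{-1}D_iE_i^*u_{i-1}.$$
Telescoping gives $u_0=\omega\sum_jE_j\xi_j$, so $\xi\ne0$ and
$$u_{i-1}=\sum_{j<i}E_j\xi_j+\omega\sum_{j\ge i}E_j\xi_j.$$
Because $\xi_i=D_i(E_i^*u_{i-1}-\omega\xi_i)$, the sweep (14) sends $\omega\xi$ to $\xi$. This proves the claim.

### 5.2 Construction

**Probit building blocks.** Let $\phi$ be the standard normal density. For $z\in\mathbb R$ and $\varrho\in(0,1)$, consider the density proportional to
$$\phi(y)\,\Phi\Big(\frac{z+\varrho y}{\sqrt{1-\varrho^2}}\Big).$$
Its cumulant generating function is $u\mapsto u^2/2+\ell(z+\varrho u)-\ell(z)$.

After standardization, it is the tilted law of a probit factor, with cavity precision $b=1-\varrho^2\psi(z)$. Define the site as $N(0,1)$ divided by this cavity. Then
$$\tau=\varrho^2\psi(z),\qquad s=-\frac{\varrho^3\psi'(z)}{\sqrt2\,b^{3/2}}\neq0,\qquad k=-\frac{\varrho^4\psi''(z)}{2b^2}.$$

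Take any list of such blocks with $\sum_i\tau_i<1$, and any unit vectors $a_i$. The choice
$$Q=I-\sum_i\tau_ia_ia_i^\top\succ0,\qquad r=-\sum_i\nu_ia_i$$
makes these sites a fixed point with $\mu=0$ and $\Sigma=I$. We now choose a list in $d=2$ with $\chi(-1)<0$. All $G_i$ below are evaluated at $\omega=-1$.

**Projections.** Fix $\varrho=1/2$ and let $z\to\infty$. Then $\psi\sim z\phi$, $\psi'\sim-z^2\phi$ and $\psi''\sim z^3\phi$. With $N=\lfloor1/(z^2\phi(z))\rfloor$,
$$N\tau\to0,\qquad Nk\to-\infty,\qquad N\|D\|^2\to0.$$
Let $q_a=((a\cdot\theta)^2-1)/\sqrt2$. For two consecutive blocks in directions $a$ and $-a$, the terms in $s$ cancel to first order. Their product is
$$I+4k\,q_aq_a^*+O(\|D\|^2).$$
The leading term has norm at most one. Hence the product over $N$ such pairs tends to the projection $I-q_aq_a^*$.

Follow these with $N$ pairs in directions $\pm a^\perp$. The limiting product is the identity on linear polynomials. On the three-dimensional space of centered quadratic forms, it is the projection onto the unit vector $h_a=(a\cdot\theta)(a^\perp\cdot\theta)$.

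**Rotation.** Repeat this with $a$ at angles $j\pi/(2M)$, for $j=0,\dots,M$. Consecutive vectors $h_a$ have inner product $\cos(\pi/M)$. The first is $h=\theta_1\theta_2$ and the last is $-h$. Letting $z\to\infty$ and then $M\to\infty$, the whole product tends to
$$R=I_{\rm linear}\oplus(-hh^*).$$

**One amplifying factor.** The function $\psi$ is bounded and nonconstant, so $\psi''(z_0)<0$ for some $z_0$. Append one block at $z_0$ in direction $a=(1,1)/\sqrt2$, with $\varrho$ fixed and small enough that $\|D\|<1$. For this block, $k>0$ and $\Lambda:=\det(I-D)=1-k-s^2>0$.

We have $\langle q_a,h\rangle=1/\sqrt2$. The determinant $\det(I+G_nR)$ can be computed on the range of $R$. In the basis $(a^\perp\cdot\theta,\ a\cdot\theta,\ h)$, it equals
$$2\det\begin{pmatrix}2+2s^2/\Lambda&-\sqrt2s/\Lambda\\ \sqrt2s/\Lambda&-(k+s^2)/\Lambda\end{pmatrix}=-\frac{4k}\Lambda<0 .$$

Choose $M$ large and then $z$ large. This gives a finite model with $\sum_i\tau_i<1$ and $\chi(-1)<0$. Perturb the directions slightly so that no two are orthogonal, and define $Q,r$ as above. By the claim, the fixed point is linearly unstable.

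### 5.3 Parts (a) and (b)

Let $\sigma=\lambda_{\min}(Q)/n$. Every state with all $\tau_i>-\sigma$ is admissible. A sweep does not depend on the old value of $\lambda_1$. By (9), it defines a real-analytic self-map $\mathcal S$ of the connected open set
$$\mathcal U=\{(\lambda_2,\dots,\lambda_n):\tau_i>-\sigma\}.$$
Its derivative at the fixed point has an eigenvalue below $-1$.

This derivative is also invertible. All $D_i$ and all $E_i^*E_j$ are invertible. Suppose the new values of $\xi_2,\dots,\xi_n$ vanish. Equation (14) for $i=n$ shows that the new $\xi_1$ vanishes. The equations for $i=n-1,\dots,1$ then show in turn that the old $\xi_n,\dots,\xi_2$ vanish.

By analyticity, $\mathcal S$ is a local diffeomorphism outside a null set. So preimages of null sets under $\mathcal S$ are null.

We now argue as in Lee et al. [14]. By the center-stable manifold theorem [22, Theorem III.7], all orbits that remain close enough to the fixed point lie in a $C^1$ submanifold $\mathcal W$ of positive codimension. A convergent orbit has a limit with $\tau\ge0$, and that limit is a fixed point. By Theorem 1, it is the one we constructed. So every convergent orbit starts in the null set $\bigcup_j\mathcal S^{-j}(\mathcal W)$. This proves (a).

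For (b), choose a nonconvergent initial state $\lambda^0$ with all $\tau_i^0\in(-\sigma,0)$. Divide each $t_i$ by $\exp(\nu_i^0x-\frac12\tau_i^0x^2)$, and multiply the prior by these same functions. The new factors are strongly log-concave, and the new prior is a proper Gaussian.

The translation $\lambda\mapsto\lambda-\lambda^0$ preserves the Gaussian approximation and all tilted laws. It therefore carries our nonconvergent orbit to the orbit of the new model started at zero.

*Remark.* The examples can also be given a nonsingular Gaussian-process covariance. Embed the directions in $\mathbb R^n$ and perturb them to be linearly independent. The instability persists, because (14) depends continuously on the inner products $a_i\cdot a_j$.

### 5.4 Part (c)

Let $E=(E_1,\dots,E_n)$ and $\mathsf M=E^*E$. Let $\mathsf C,\mathsf D,\mathsf T$ be block diagonal with blocks $C_i,D_i,\tau_iI_2$. The Jacobian of the parallel update is $\mathsf D(\mathsf M-I)$.

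Lemma 4 in dimension one gives $(1-\tau_i)C_i\preceq I$, that is,
$$\mathsf D\preceq\mathsf T\mathsf C.$$
Also $\sum_i\tau_ia_ia_i^\top=I-Q\prec I$. Together with $(a_i^\top Ha_i)^2\le|Ha_i|^2$, this gives $E\mathsf TE^*\prec I$ on $\mathcal V$.

Suppose the Jacobian has an eigenvalue $1+\zeta$ with $\operatorname{Re}\zeta\ge0$. Then $(\mathsf M-I)\mathsf Dy=(1+\zeta)y$ for some complex $y\neq0$. Put $x=\mathsf Dy$ and
$$u=\mathsf Mx=(\mathsf C+\zeta I)y.$$
Since $\mathsf C\succ0$, we have $u\ne0$, and hence $Ex\ne0$. Therefore
$$0<u^*x-u^*\mathsf Tu=y^*\mathsf C(\mathsf D-\mathsf T\mathsf C)y+(\operatorname{Re}\zeta)\,y^*(\mathsf D-2\mathsf T\mathsf C)y-|\zeta|^2y^*\mathsf Ty\le0,$$
where we used that $\mathsf C,\mathsf D,\mathsf T$ commute. This is a contradiction.

So every eigenvalue has real part less than one. For small $\varepsilon$, the damped Jacobian $(1-\varepsilon)I+\varepsilon\mathsf D(\mathsf M-I)$ has spectral radius less than one. ∎

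## References

For background on the well-definedness of EP with log-concave factors, see [9]. For the weighted Reilly formula, see [13].

1. H. J. Brascamp, E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.*, 1976.
2. M. Chak, Z. F. Rico, G. Zanella. Strong log-concavity in probit regression. arXiv:2605.31218, 2026.
3. D. Cordero-Erausquin, M. Fradelizi, B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. *J. Funct. Anal.*, 2004.
4. G. Dehaene, S. Barthelmé. Bounding errors of Expectation-Propagation. *NIPS*, 2015. arXiv:1601.02387.
5. G. Dehaene, S. Barthelmé. Expectation propagation in the large-data limit. *JRSS B*, 2018. arXiv:1503.08060.
6. K. R. Davidson, S. J. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces I*, 2001.
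7. M. Fathi. Stein kernels and moment maps. *Ann. Probab.*, 2019. arXiv:1804.04699.
8. A. Fletcher, M. Sahraee-Ardakan, S. Rangan, P. Schniter. Expectation consistent approximate inference: generalizations and convergence. arXiv:1602.07795.
9. M. Gehre, B. Jin. Expectation propagation for nonlinear inverse problems. arXiv:1312.3378.
10. F. Hansen, G. K. Pedersen. Jensen's operator inequality. *Bull. London Math. Soc.*, 2003.
11. T. Heskes, O. Zoeter. Expectation propagation for approximate inference in dynamic Bayesian networks. *UAI*, 2002.
12. B. Klartag. Logarithmically-concave moment measures I. arXiv:1309.2767.
13. A. V. Kolesnikov, E. Milman. Brascamp–Lieb-type inequalities on weighted Riemannian manifolds with boundary. *J. Geom. Anal.*, 2017.
14. J. D. Lee, M. Simchowitz, M. I. Jordan, B. Recht. Gradient descent only converges to minimizers. *COLT*, 2016.
15. B. Letwin. The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164.
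16. E. Milman, S. Nakamura, H. Tsuji. Gaussian inequalities with different covariance matrices. arXiv:2610.13596.
17. T. Minka. Expectation propagation for approximate Bayesian inference. *UAI*, 2001.
18. M. Opper, O. Winther. Expectation consistent approximate inference. *JMLR*, 2005.
19. C. E. Rasmussen, C. K. I. Williams. *Gaussian Processes for Machine Learning*. MIT Press, 2006.
20. M. R. Sampford. Some inequalities on Mill's ratio and related functions. *Ann. Math. Statist.*, 1953.
21. M. Seeger, H. Nickisch. Fast convergent algorithms for expectation propagation approximate Bayesian inference. *AISTATS*, 2011.
22. M. Shub. *Global Stability of Dynamical Systems*. Springer, 1987.
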